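\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Mukai groups and the exoticness of symplectic homotopy $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kwasik showed that six of the eleven maximal symplectic $K3$ groups can act symplectically on a homotopy $K3$ surface only if its canonical class vanishes. We prove this for all eleven. For actions which are trivial on $H^{2,+}$, we determine which symplectic $K3$ groups force the canonical class to vanish, and we find the sharp bound on the rank of the lattice of Seiberg-Witten basic classes for every finite group with no nontrivial normal subgroup of odd order. The examples which prove sharpness are homotopy $K3$ surfaces, except for two groups, where they are integral homology $K3$ surfaces. In particular, $(\Z_2)^4$ acts symplectically on maximally exotic $K3$ surfaces, which answers two questions of Chen and Kwasik.
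\end{abstract}

\maketitle

\section{Introduction}

A symplectic homotopy $K3$ surface is a symplectic $4$-manifold $X$ which is homeomorphic to the $K3$ surface, preserving orientations. Knot surgery \cite{FS} produces infinitely many of them, and one expects the standard $K3$ surface to be the most symmetric. To make this precise, Chen and Kwasik \cite{CK} considered the lattice $L_X\subset H^2(X;\Z)$ spanned by the Seiberg-Witten basic classes. It is isotropic, so its rank $r_X$ is at most $3$. They call $X$ minimally exotic if $r_X=0$, which is equivalent to $c_1(K_X)=0$, and maximally exotic if $r_X=3$.

A symplectic $K3$ group is a finite group of automorphisms of a complex $K3$ surface which preserve the holomorphic $2$-form. By Mukai \cite{Mu}, these are the subgroups of the eleven maximal groups
$$
L_2(7),\ A_6,\ S_5,\ M_{20},\ F_{384},\ A_{4,4},\ T_{192},\ H_{192},\ N_{72},\ M_9,\ T_{48}.
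$$
They were listed by Xiao \cite{Xiao}, and their invariant lattices were computed by Hashimoto \cite{Ha}. The main theorem of \cite{CK} says that $r_X=0$ if one of $L_2(7)$, $A_6$, $M_{20}$, $A_{4,4}$, $T_{192}$, $T_{48}$ acts symplectically on $X$. Later work has dealt with resolutions of symplectic quotients \cite{C} and with smooth actions on the standard $K3$ surface \cite{Ba, FL}, but we know of no extension of that theorem. This paper concerns the following problem.

\vspace{2mm}

{\bf Problem} \hspace{2mm} {\it Which groups force $r_X=0$, and how large can $r_X$ be for the others?}

\vspace{2mm}

All actions on $X$ below are effective and preserve the symplectic form.

\begin{theorem}\label{th:max}
Let $X$ be a symplectic homotopy $K3$ surface with an action of any one of the eleven maximal symplectic $K3$ groups. Then $r_X=0$.
\end{theorem}

The proof in \cite{CK} determines the fixed point set of every element of the group. We compare the action with a holomorphic one instead, and this can be done for any finite group $G$. Let $G_0\subset G$ be the largest subgroup with $b_2^+(X/G_0)=3$. For a symplectic $K3$ group $H$, put
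$$
\mu(H)=\frac{1}{|H|}\sum_{h\in H}\varepsilon(|h|),\qquad
(\varepsilon(1),\dots,\varepsilon(8))=(24,8,6,4,4,2,3,2).
$$
If $H$ acts on a complex $K3$ surface $S$ by symplectic automorphisms, then $\mu(H)=\dim H^\ast(S;\R)^H$, and $H^2(S;\Z)^H$ has signature $(3,\mu(H)-5)$. The maximal groups have $\mu=5$ (cf. \cite{Mu}).

\begin{theorem}\label{th:model}
Let a finite group $G$ act on a symplectic homotopy $K3$ surface $X$. Then $G$ has a normal subgroup $N\subset G_0$ of odd order such that $G/N$ is a group of automorphisms of a complex $K3$ surface $S$, with symplectic subgroup $G_0/N$, and
$$
r_X\leq \mu(G_0/N)-5.
$$
If $r_X>0$, then $S$ can be chosen so that $G/N$ preserves an elliptic fibration.
\end{theorem}

Elliptic fibrations are not required to have a section. Both theorems also hold for symplectic {\it homology} $K3$ surfaces, by which we mean closed symplectic $4$-manifolds with $H_1(X;\Z)=0$ and with the intersection form of $K3$. When $G=G_0$ we can say exactly which symplectic $K3$ groups force $r_X=0$. We call two of these groups {\it exceptional}: the group $4^2A_4$ of order $192$ and its Sylow $2$-subgroup.

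\begin{theorem}\label{th:iff}
A symplectic $K3$ group $G$ acts with $b_2^+(X/G)=3$ on some symplectic homology $K3$ surface $X$ with $r_X>0$ if and only if $\mu(G)>5$. If so, there are infinitely many pairwise nondiffeomorphic such $X$. Unless $G$ is exceptional, they can be taken to be homotopy $K3$ surfaces.
\end{theorem}

If $G$ has no nontrivial normal subgroup of odd order, we obtain the optimal bound on the exoticness.

\begin{theorem}\label{th:sharp}
Let $G$ be a finite group with no nontrivial normal subgroup of odd order. If $G$ acts on a symplectic homology $K3$ surface $X$ with $b_2^+(X/G)=3$, then $G$ is a symplectic $K3$ group and
$$
r_X\leq
\begin{cases}
\min(3,\mu(G)-5) & \text{if $G$ is a $2$-group,}\\
\min(1,\mu(G)-5) & \text{otherwise.}
\end{cases}
$$
For every symplectic $K3$ group with no nontrivial normal subgroup of odd order, the bound is attained. Unless $G$ is exceptional, it is attained on a homotopy $K3$ surface.
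\end{theorem}

For example, the largest value of $r_X$ in the presence of an $A_5$-action is $1$, whereas the method of \cite{CK} gives no restriction for this group. At the other extreme, $(\Z_2)^4$ and $\Z_2\times D_8$ act on infinitely many maximally exotic homotopy $K3$ surfaces (here $D_8$ has order $8$). Questions (2) and (3) of \cite{CK} ask whether a group not contained in $(\Z_2)^3$ can act with $r_X=3$, and whether $(\Z_2)^4$ can act with $r_X>0$. The answer to both is yes.

The examples require a knot surgery near a torus with noncyclic stabilizer. As explained in \cite[Remark 4.3]{CK}, the direct construction is ruled out by the Smith conjecture. We replace the torus by a braided family of tori (compare \cite{FS2}) with cyclic stabilizers. We then twist the gluing so that a power of the meridian of the knot becomes central, which keeps the manifold simply connected. A twist of this kind was introduced for rim surgery by Kim \cite{Kim}, and was applied to group actions in \cite{FSS}.

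\vspace{2mm}

{\bf Remarks} \hspace{2mm} We do not prove that $X$ in Theorem \ref{th:max} is diffeomorphic to the $K3$ surface. Nor do we know whether the two exceptional groups act on simply connected $X$ with $r_X>0$. The condition $b_2^+(X/G)=3$ is absent from Theorem \ref{th:max}, but it cannot be dropped from Theorems \ref{th:iff} and \ref{th:sharp} (cf. Remark \ref{rem:plus}).

\vspace{2mm}

Theorem \ref{th:model} is proved in Section 2 and is used in Section 3 to prove Theorem \ref{th:max}. Section 4 contains the surgery and the proof of Theorem \ref{th:iff}. Theorem \ref{th:sharp} is proved in Section 5.

\section{A Holomorphic Model and Proof of Theorem \ref{th:model}}

Let a finite group $G$ act on a symplectic homology $K3$ surface $(X,\omega)$. Fix an invariant compatible almost complex structure $J$. Write $\Lambda=H^2(X;\Z)$ and $K=c_1(K_X)$, and let $P\subset\Lambda_\R$ be the positive $3$-plane of self-dual harmonic forms. A {\it root} is a class of square $-2$. For a subgroup $H$, we denote by $\Lambda_H$ the orthogonal complement of $\Lambda^H$ in $\Lambda$.

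We use four known facts. The first three are stated in \cite{CK} for homotopy $K3$ surfaces, and their proofs need only $H_1(X;\Z)=0$.

\begin{itemize}
\item[(F1)] $G$ acts on $P$ by rotations about $[\omega]$, with kernel $G_0$. Thus $G/G_0$ is cyclic \cite[Lemma 2.1]{CK}.
\item[(F2)] An involution in $G_0$ has exactly $8$ fixed points. The fixed set of an involution outside $G_0$ is a $J$-holomorphic curve $\Sigma$, possibly empty or disconnected, with $K\cdot\Sigma=0$ (\cite{Bry}, \cite[Lemma 2.2]{CK}).
\item[(F3)] $K$ is a basic class, $L_X$ is isotropic, and $L_X=0$ if $K=0$ (\cite{T}, \cite[Section 4]{CK}).
\item[(F4)] If $g\in G_0$ has prime order, then $K=\sum n_iC_i$ for $J$-holomorphic curves $C_i$ with $n_i>0$ and $K\cdot C_i=0$, and every curve in $\Fix(g)$ is one of the $C_i$ \cite[Lemmas 3.1 and 3.3]{CK1}. Hence such a curve is either a $(-2)$-sphere, or a torus of square $0$ disjoint from the other $C_i$.
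\end{itemize}

An isotropic subspace of $\Lambda_\R$ projects injectively to $P$. Therefore $G_0$ acts trivially on every isotropic subspace which it preserves. In particular, $L_X\subset\Lambda^{G_0}$.

Part (1) of the next lemma is due to Edmonds \cite{Ed}.

\begin{lemma}\label{lem:coh}
(1) Let $g\in G$ have prime order $p$ and nonempty fixed set, and let $\gamma$ be the total genus of its fixed curves. Then $H^1(\langle g\rangle;\Lambda)$ has order $p^{2\gamma}$.

(2) Let $t\in G_0$ be an involution. Then $x\cdot tx$ is even for all $x\in\Lambda$, and there is no root $\alpha$ with $t\alpha=-\alpha$.
\end{lemma}

\begin{proof}
(1) The integral Borel spectral sequence degenerates, because a fixed point splits off the bottom row and its equivariant Thom class generates the top row. So the equivariant $H^5$ of $X$ is $H^3(\langle g\rangle;\Lambda)\cong H^1(\langle g\rangle;\Lambda)$. It equals the equivariant $H^5$ of $\Fix(g)$, which is $(\Z_p)^{2\gamma}$.

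(2) Represent $x$ by a generic surface $\Sigma$ missing the $8$ fixed points. Then $t$ acts freely on the transverse intersection $\Sigma\cap t\Sigma$, so $x\cdot tx$ is even. If $t\alpha=-\alpha$, then $\alpha=x-tx$ for some $x$ by (1). Hence $\alpha^2=2x^2-2x\cdot tx$ is divisible by $4$.
\end{proof}

We now correct the action on $\Lambda$ by a Weyl group, so that the Torelli theorem applies. This device is used by Farb and Looijenga \cite{FL} for finite subgroups of the orthogonal group of the $K3$ lattice. Lemma \ref{lem:coh} controls what is lost in the correction. We recall that in a finite Weyl group, the pointwise stabilizer of a subspace is generated by the reflections in the roots orthogonal to it \cite[Theorem 1.12]{Hum}.

\begin{proposition}\label{prop:model}
Let $e\in\Lambda^G$ satisfy $e^2=0$. There are a complex $K3$ surface $S$, an isometry $H^2(S;\Z)\cong\Lambda$, and a homomorphism $\varphi:G\to\Aut(S)$ with the following properties.
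\begin{itemize}
\item[(a)] $\varphi(g)$ is symplectic if and only if $g\in G_0$.
\item[(b)] $N=\ker\varphi$ has odd order.
\item[(c)] For every subgroup $H\subset G$, the lattice $\Lambda^H$ embeds isometrically in $H^2(S;\Z)^{\varphi(H)}$.
\item[(d)] If $e\neq0$, then $\varphi(G)$ preserves an elliptic fibration of $S$.
\end{itemize}
\end{proposition}

\begin{proof}
If $G\neq G_0$, let $\Pi=P\cap[\omega]^\perp$. If $G=G_0$, let $\Pi\subset P$ be a $2$-plane orthogonal to $e$. In both cases $e\perp\Pi$, and $G$ acts on $\Pi$ by rotations with kernel $G_0$. Put $V=\Pi^\perp\cap\Lambda_\R^G$, and let $R$ be the set of roots orthogonal to $\Pi+V$. Since $P\subset\Pi+V$, this is a finite $G$-invariant root system. Let $W$ be its Weyl group, and choose a system of positive roots $R^+$.

For $g\in G$ there is a unique $w_g\in W$ such that $\varphi(g)=w_gg$ preserves $R^+$. As $G$ normalizes $W$, the map $\varphi:G\to O(\Lambda)$ is a homomorphism. Moreover, $\varphi(g)$ agrees with $g$ on $\Pi+V$.

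Choose $\kappa\in V$ with $\kappa^2>0$ so generically that $R$ is the set of all roots orthogonal to $\Pi$ and $\kappa$. For small $\delta>0$, the class $\kappa'=\kappa+\delta\sum_{\alpha\in R^+}\alpha$ has positive square, is fixed by $\varphi(G)$, and is orthogonal to no root in $\Pi^\perp$. By the surjectivity of the refined period map, there is a marked $K3$ surface $S$ with period plane $\Pi$ and K\"ahler class $\kappa'$. By the Torelli theorem, each $\varphi(g)$ is induced by a unique automorphism of $S$ (see \cite[Chapter VIII]{BHPV} for both results). This gives (a).

The kernel $N$ consists of the elements which act on $\Lambda$ through $W$, and it lies in $G_0$. An involution $t\in N$ would act nontrivially on $\Lambda$, since its Lefschetz number is $8$. It would therefore be a nonempty product of reflections in roots orthogonal to its fixed space. These roots are negated by $t$, contrary to Lemma \ref{lem:coh}(2). This proves (b).

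Each $W$-orbit in $\Lambda_\R$ has a unique dominant vector. If $v$ is fixed by $H$, then $\varphi(H)$ preserves the orbit $Wv$, so it fixes the dominant vector of that orbit. Thus $\Lambda^H_\R$ is covered by the finitely many subspaces $w\Lambda_\R^{\varphi(H)}$, $w\in W$. It lies in one of them, which proves (c).

Finally, $e$ is a $\varphi(G)$-invariant isotropic class of type $(1,1)$. Suppose $e\neq0$. If $S$ is not projective, it has algebraic dimension $1$, and its algebraic reduction is an elliptic fibration preserved by all automorphisms. If $S$ is projective, we may assume that $e$ is primitive and lies in the closed positive cone. Its orbit under the reflections in the algebraic roots contains exactly one nef class. This class is invariant and is the fiber class of an elliptic fibration. See \cite[Chapters 2, 8 and 17]{Huy}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:model}.}
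Apply Proposition \ref{prop:model} with $e=K$. The isotropic lattice $L_X\subset\Lambda^{G_0}$ embeds in $H^2(S;\Z)^{G_0/N}$, which has signature $(3,\mu(G_0/N)-5)$. This gives the bound. If $r_X>0$, then $K\neq0$ and (d) applies. \hfill$\Box$

\vspace{2mm}

We shall need some standard properties of groups which preserve an elliptic fibration.

\begin{lemma}\label{lem:ell}
Let $G$ be a finite group of automorphisms of a $K3$ surface $S$, with symplectic subgroup $G_0$, which preserves an elliptic fibration $f:S\to\PP^1$. Let $B$ be the kernel of the action on $\PP^1$, and let $A=B\cap G_0$.
\begin{itemize}
\item[(1)] $G/B$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and $B/A$ is cyclic.
\item[(2)] $A$ acts freely on the set where $df\neq0$, and it acts on smooth fibers by translations. We have $A\cong\Z_k\times\Z_n$ with $n\mid k$ and $|A|\leq16$, where $n\leq2$, or $k=n=3$, or $k=n=4$. Only the last of these groups has order $16$.
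\item[(3)] If $A$ contains $(\Z_n)^2$, then $G$ acts on this subgroup by conjugation through $SL_2(\Z_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is clear. Let $\Omega$ be the holomorphic $2$-form. An element of $A$ preserves the $1$-form $\Omega/df$ on each smooth fiber, so it is a translation there. At a fixed point with $df\neq0$, its derivative has determinant $1$ and an eigenvalue $1$, so the element is trivial. Thus $A$ is abelian of rank at most $2$, and the rest of (2) follows from Nikulin's list of abelian symplectic groups \cite{N}.

In (3), the subgroup is identified with $H_1(F;\Z_n)$ for every smooth fiber $F$. The intersection pairing defines a nondegenerate alternating form on it. By continuity this form is independent of $F$, so $G$ preserves it.
\end{proof}

\section{Proof of Theorem \ref{th:max}}

We use the following information from Xiao's table \cite{Xiao}, in which the number $c$ is $24-\mu(G)$. The commutator subgroups of the maximal groups are also listed in \cite[Section 2]{CK}.

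\begin{itemize}
\item[(X1)] The only symplectic $K3$ groups with $\mu=5$ which have a nontrivial normal subgroup of odd order are $N_{72}=3^2D_8$ and $M_9=3^2Q_8$.
\end{itemize}

In these two groups, that subgroup is the minimal normal subgroup $E\cong(\Z_3)^2$, on which $G/E$ acts faithfully. Both contain an element $\sigma$ of order $4$ whose square $t$ inverts $E$, and $[G,G]=E\langle t\rangle$. We first show that $E$ survives in the holomorphic model.

\begin{lemma}\label{lem:nine}
If $G=N_{72}$ or $M_9$, then the homomorphism $\varphi$ constructed in Proposition \ref{prop:model} is injective.
\end{lemma}

\begin{proof}
By (F1), $E\langle t\rangle\subset G_0$. Since $-1$ is not a square modulo $3$, the element $\sigma$ acts irreducibly on $E$. Below, $g$ denotes a nontrivial element of $E$.

\vspace{1mm}

{\it Step 1. No involution of $E\langle t\rangle$ preserves a fixed curve of $g$.} Such an involution would act complex linearly on the normal bundle of the curve, where $g$ acts by a scalar of order $3$. But it conjugates $g$ to $g^{-1}$. In particular, $t$ pairs off the fixed curves of $g$, so their total genus is even.

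\vspace{1mm}

{\it Step 2. $E$ has no fixed point.} At a fixed point of $E$, the tangent space is the sum of two independent characters $\lambda,\lambda'$. Exactly two fixed curves of nontrivial elements pass through the point. They are $E$-invariant and meet transversely. Neither is a torus, for otherwise (F4) and positivity of intersections would show that $K$ is positive on the other. So both are $(-2)$-spheres, and each contains exactly two fixed points of $E$. Hence the connected component $D$ of the union of all fixed curves of nontrivial elements of $E$ which contains our point is a cycle of $(-2)$-spheres.

The $E$-equivariant line bundle $\mathcal O(D)$ has weight $\lambda\lambda'\neq1$ at a node. It has degree $0$ on each sphere of $D$, so this weight is the same at all nodes. For $j=0,\dots,3$, let $D_j=\sigma^jD$ and let $\delta_j$ be its weight. Then $\delta_0,\delta_1$ are independent and $\delta_{j+2}=\delta_j^{-1}$. Thus the four cycles are distinct, hence disjoint. Their classes lie in a primitive isotropic sublattice, whose rank is at most $3$. Therefore
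$$
\sum_j c_j[D_j]=3\xi
$$
for some $\xi\in\Lambda^E$ and some integers $c_j$ which are not all divisible by $3$.

Since $H^1(X;\Z)=0$, the action of each cyclic group $\langle g\rangle$ lifts to the line bundle with Chern class $\xi$, and any two lifts to a given line bundle are isomorphic up to a character. So $g$ acts by one and the same scalar on the fibers of $\mathcal O(\sum c_jD_j)$ over all its fixed points. It follows that $\delta_j^{c_j}$ is independent of $j$. This forces every $c_j$ to be divisible by $3$, a contradiction.

\vspace{1mm}

{\it Step 3. Either $6\leq\chi(\Fix g)\leq12$, or else $\chi(\Fix g)\geq21$ and $E$ acts nontrivially on $\Lambda$.} Let $g$ have $u$ isolated fixed points with derivative in $SL_2(\C)$, $v$ other isolated fixed points, and $w$ fixed spheres. Put $b=\operatorname{rank}\Lambda^{\langle g\rangle}$. By (F4), the Lefschetz and $G$-signature theorems read
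$$
2+b-\frac{22-b}{2}=u+v+2w,\qquad 3(6-b)=-16+\frac{2u-2v-16w}{3}.
$$
Hence $2u+v=12+w$ and $\chi(\Fix g)=6+(v+5w)/2$. If $w=0$, the first alternative holds. If $w>0$, then by Steps 1 and 2 the group $E\langle t\rangle/\langle g\rangle$ permutes the fixed spheres freely. So $w\geq6$, and $E$ moves a $(-2)$-sphere to a disjoint one. This is the second alternative.

\vspace{1mm}

{\it Step 4. The roots in $\Lambda_E$.} Suppose from now on that $\varphi$ is not injective. Then $E$ acts on $\Lambda$ through $W$. All roots of $\Lambda_E$ belong to $R$; call this root system $R_E$. The group $E$ acts through the Weyl group of $R_E$. So $R_E$ spans $\Lambda_E\otimes\Q$, and $E$ preserves the span of each irreducible component, with no nonzero fixed vector in it.

As $t$ inverts $E$, it has trace $0$ on every $E\langle t\rangle$-invariant subspace of $\Lambda_E\otimes\Q$. Its $(-1)$-eigenspace in $\Lambda_\Q$ has dimension $8$ by (F2). Hence $\operatorname{rank}\Lambda_E\leq16$.

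Suppose that $t$ preserves an irreducible component. Since $t$ negates no root, it fixes a regular vector, so it permutes a system of simple roots. Having trace $0$, it fixes no vertex of the Dynkin diagram. The diagram is a tree, so $t$ reverses an edge. Then $\alpha\cdot t\alpha=1$ for a simple root $\alpha$, contrary to Lemma \ref{lem:coh}(2).

Thus $\langle\sigma\rangle$ permutes the components freely, and each has even rank at most $4$. The Weyl groups of $\mathsf A_4$ and $\mathsf D_4$ have Sylow $3$-subgroups of order $3$, which fix nonzero vectors. So $R_E$ consists of $m$ copies of $\mathsf A_2$, with $m\in\{0,4,8\}$.

On each copy, exactly one of the four subgroups of order $3$ of $E$ acts trivially. If $g$ acts nontrivially on $m_g$ copies, then $\chi(\Fix g)=24-3m_g$. Step 3 excludes $m=0$. Since $\sigma$ does not normalize $\langle g\rangle$, we have $m_g\geq m/2\geq2$, and now Step 3 gives $4\leq m_g\leq6$. The sum of the $m_g$ over the four subgroups is $3m$. Therefore $m=8$ and every $m_g$ equals $6$. Each $g$ acts trivially on exactly two copies, and $t$ exchanges these two.

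\vspace{1mm}

{\it Step 5. The contradiction.} Regard $\mathcal C=\Lambda_E/\mathsf A_2^8$ as a subspace of the discriminant group $\F_3^8$ of $\mathsf A_2^8$. It is nonzero, because $\Lambda^E$ has rank $6$ and so the discriminant group of $\Lambda_E$ has at most $6$ generators. Since $\Lambda$ is even, the weight of a word of $\mathcal C$ is divisible by $3$. A word of weight $3$ would give a new root. So all nonzero words have weight $6$. The average weight of a word is at most $16/3$, whence $\dim\mathcal C\leq2$.

The involution $t=\sigma^2$ has determinant $1$ on $\mathcal C$, so it acts as $\pm1$. The two copies of $\mathsf A_2$ outside the support of a nonzero word are therefore exchanged by $t$, and they are the two copies on which some $g$ acts trivially. For this $g$, the lattice $M=\Lambda_{\langle g\rangle}$ contains $\mathsf A_2^6$ with index $3$, since two independent words with the same support would give a word of smaller weight. So $M$ has discriminant $3^4$.

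Because $\Lambda$ is unimodular, it projects onto the dual lattice $M^\ast$. Thus $(1-g)\Lambda=(1-g)M^\ast$, which has index $3^6$ in $M^\ast$. Hence $H^1(\langle g\rangle;\Lambda)=M/(1-g)\Lambda$ has order $9$. By Lemma \ref{lem:coh}(1), the fixed curves of $g$ have total genus $1$. This contradicts Step 1.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:max}.}
Let $G$ be maximal and suppose that $r_X>0$. Apply Proposition \ref{prop:model} with $e=K$. By (X1) and Lemma \ref{lem:nine}, $G$ acts faithfully on an elliptic $K3$ surface $S$, and by Theorem \ref{th:model} we have $\mu(G_0)>5$. In particular $G_0\neq G$. Let $A\subset B$ be as in Lemma \ref{lem:ell}.

\vspace{2mm}

{\it Case (1).} $G=L_2(7)$, $A_6$, $M_{20}$, $A_{4,4}$, $T_{192}$ or $T_{48}$. As noted in \cite{CK}, these groups satisfy $\mu([G,G])=5$. Since $[G,G]\subset G_0$, this contradicts $\mu(G_0)>5$.

\vspace{2mm}

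{\it Case (2).} $G=S_5$. The solvable normal subgroup $B$ is trivial, contrary to Lemma \ref{lem:ell}(1).

\vspace{2mm}

{\it Case (3).} $G=N_{72}$ or $M_9$. The minimal normal subgroup $E$ does not embed in $PGL_2(\C)$, so $E\subset B\cap G_0=A$. Then $G/E$ embeds in $SL_2(\Z_3)$, which has only one involution. This excludes $N_{72}$. In $M_9$, the subgroup $Q_8$ does not embed in $PGL_2(\C)$, so its involution $t$ lies in $B\cap G_0=A$. But $A$ is abelian and $t$ inverts $E$.

\vspace{2mm}

{\it Case (4).} $G=F_{384}$. Here $G/[G,G]=\Z_2$, so $G_0$ has index $2$. If $B\neq A$, then $G/A\cong G_0/A\times\Z_2$. The solvable group $G_0/A$ would be perfect, hence trivial, although $|A|\leq16$. So $B=A$, and $G/A$ is a subgroup of $PGL_2(\C)$ whose order divides $384$ and is at least $24$. Its abelianization has order $2$. It follows that $G/A\cong S_4$ and $A\cong(\Z_4)^2$.

An involution in $SL_2(\Z_4)$ equals its adjugate, so it is the identity modulo $2$. Since $S_4$ is generated by involutions, its image in $SL_2(\Z_4)$ is a $2$-group. Therefore an element of order $3$ centralizes $A$, and $G_0$ contains an element of order $12$. This is impossible, as a symplectic automorphism of finite order has order at most $8$.

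\vspace{2mm}

{\it Case (5).} $G=H_{192}$. Here $G/[G,G]=(\Z_2)^2$, so again $G_0$ has index $2$. In $[G,G]=2^4\Z_3$, the group $\Z_3$ fixes no nonzero element of $2^4$. The group $2^4$ embeds neither in $A$ nor in $PGL_2(\C)$, so $B\cap2^4=A\cap2^4$ has order $4$. Thus $G/B$ contains $A_4$. As $G$ has no quotient $\Z_3$, we get $G/B\cong S_4$ and $|B|=8$. The group $\Z_4\times\Z_2$ has no automorphism of order $3$. So $A\cong(\Z_2)^2$ and $G_0/A\cong S_4$. The four elements of $B\setminus A$ act on smooth fibers by maps $z\mapsto c-z$, and they are involutions.

We determine the singular fibers. An $S_4$-orbit in $\PP^1$ has at least $6$ points, so a singular fiber has Euler number at most $4$. It is thus reduced, of type $I_1,\dots,I_4$, $II$, $III$ or $IV$. The group $A$ acts freely on its smooth locus. A finite group acting freely and holomorphically on $\C$ is trivial, and one acting in this way on $\C^\ast$ is cyclic. Hence the fiber is either an $I_2$ whose components are exchanged by $A$, or an $I_4$.

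An $I_4$ fiber would have an orbit of length $6$. Some element of $G_0$ would then preserve it and multiply a local coordinate $\tau$ on $\PP^1$ by $i$. This element would multiply the form $\Omega/d\tau$ on the fiber by $-i$. That is impossible, since the residues of this form at the branches of the nodes are $\pm c$ for a single $c\neq0$.

Consequently every fiber of $S/B\to\PP^1$ is irreducible, so has Euler number at most $2$, and the general fiber is a sphere. By Proposition \ref{prop:model}(c),
$$
\dim H^\ast(X;\R)^B\leq\dim H^\ast(S;\R)^B=\chi(S/B)\leq4.
$$

We now compute on $X$. Let $h\in B\setminus A$ have fixed set $\Sigma$. The lattice $\Lambda^{\langle h\rangle}$ has exactly one positive direction, and by (F2) the class $[\Sigma]$ is orthogonal to the nonzero isotropic class $K$ in this lattice. So $\Sigma^2\leq0$, and $\chi(\Sigma)=-\Sigma^2\geq0$ by adjunction. The Lefschetz theorem gives
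$$
\dim H^\ast(X;\R)^B\geq\frac{24+3\cdot8}{8}=6.
$$
This contradiction completes the proof. \hfill$\Box$

\section{Equivariant Knot Surgery and Proof of Theorem \ref{th:iff}}

We recall knot surgery in the form that we need (cf. \cite{FS, Go}). Let $T$ be a framed symplectic torus, and let $Z$ be the exterior of a fibered knot of genus $\gamma$, with meridian $m$ and longitude $\ell$. One replaces $T\times D^2$ by $\s^1\times Z$, matching $\ell$ with $\partial D^2$, and matching $m$ and the circle factor with any chosen basis of $\pi_1(T)$. The result is symplectic, and the form is unchanged away from $T$. There is a map of degree one to the original manifold which is an isomorphism on integral homology. The canonical class increases by $2\gamma[T]$.

Let $F=\R^2/\Z^2$, with coordinates $(x,y)$. Let $A=\Z_k\times\Z_n$ be one of the groups in Lemma \ref{lem:ell}(2), generated by the translations $(1/k,0)$ and $(0,1/n)$. Give $F\times D^2$ a product symplectic form, and let $A$ act trivially on $D^2$. Denote by $a,b$ the $x$-circle and the $y$-circle in $F\times\{pt\}\subset F\times\partial D^2$.

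\begin{lemma}\label{lem:block}
There is a compact symplectic manifold $M$ with a free symplectic $A$-action, equal to $F\times D^2$ near the boundary, with the following properties.
\begin{itemize}
\item[(1)] There is an equivariant map $M\to F\times D^2$ which is the identity near the boundary and is an isomorphism on integral homology.
\item[(2)] Replacing $F\times D^2$ by $M$ adds a positive multiple of $[F]$ to the canonical class.
\item[(3)] If $n\neq4$, then $\pi_1(M)$ is normally generated by $a$ and $b$.
\end{itemize}
\end{lemma}

\begin{proof}
We perform a knot surgery in $(F\times D^2)/A$ and let $M$ be the $A$-cover pulled back by the map of degree one. Then (2) holds in all cases.

If $n=4$, we use the central torus and the $(3,5)$ torus knot. The piece glued in upstairs is the product of a circle with the $4$-fold cyclic cover of $Z$. This cover is a homology solid torus, because the branched cover is the Brieskorn homology sphere $\Sigma(3,4,5)$. This gives (1).

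Now let $n\leq3$. For small $\delta>0$, consider the disjoint symplectic tori
$$
T_j=\{(x,y,\delta e^{2\pi i(x+j/k)})\},\qquad j=1,\dots,k.
$$
The group $A$ permutes them transitively, with stabilizer $\Z_n$. The diffeomorphism $(x,y,z)\mapsto(x,y,e^{2\pi ix}z)$ identifies their exterior with $F\times\Delta$, where $\Delta$ is a disc with $k$ holes, and it frames them $A$-invariantly. Let $h$ be the $x$-circle of this product, and let $c_1,\dots,c_k$ be the standard generators of $\pi_1(\Delta)$. Then $h$ and $b$ are central in $\pi_1(F\times\Delta)$, and $h=a\,c_1\cdots c_k$.

The $T_j$ cover a single torus $T$ in the quotient. Written additively, $\pi_1(T)$ has the basis $h$, $b/n-h$. We perform surgery on $T$ with the trefoil, matching $m$ with $h$ and the circle factor with $b/n-h$. As $h$ has trivial image in $A$, the cover $M$ is obtained by a trefoil surgery on each $T_j$. This proves (1). The meridian, the longitude and the circle factor of the $j$-th piece are
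$$
m_j=h,\qquad \ell_j=c_j^{\pm1},\qquad s_j=bh^{-n}.
$$

Let $\pi$ be the trefoil group, and let $\bar\pi$ be its largest quotient in which $m^n$ is central. We claim that $\ell=1$ in $\bar\pi$ if $n\leq2$, and that $\ell^2=1$ in $\bar\pi$ if $n=3$. Indeed, $\bar\pi/\langle m^n\rangle$ is the trivial group, $S_3$ or $SL_2(\Z_3)$ for $n=1,2,3$. Since $\ell m^6$ is central in $\pi$, the image of $\ell$ in this quotient is central. So $\ell$, respectively $\ell^2$, lies in $\langle m^n\rangle$. This subgroup injects into the abelianization of $\bar\pi$, where $\ell$ vanishes. The claim follows.

Let $Q$ be the quotient of $\pi_1(M)$ by $a$ and $b$. In $Q$ we have $h=c_1\cdots c_k$, and $m_j^n=s_j^{-1}$ commutes with the $j$-th knot group. If $n\leq2$, the claim gives $c_j=1$ for all $j$.

If $n=3$, then $k=3$ and the claim gives $c_j^2=1$. As $h$ commutes with the $c_j$, we have
$$
h^2=(hc_3)^2=(c_1c_2)^2.
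$$
Conjugation by $c_1$ fixes the left side and inverts the right side, so $h^4=1$. Then $m_j=h^{-3}=s_j$ commutes with the $j$-th knot group. The image of that group is therefore abelian, and again $c_j=1$.

In either case $h=1$. Each knot group is normally generated by its meridian $h$, so $Q$ is trivial.
\end{proof}

\begin{proposition}\label{prop:surg}
Let a symplectic $K3$ group $G$ act on a symplectic homotopy $K3$ surface $(S,\omega)$ with $c_1(K_S)=0$ and $b_2^+(S/G)=3$. Let $F_1,\dots,F_r$, $r\geq1$, be embedded tori with linearly independent homology classes, such that:
\begin{itemize}
\item[(i)] any two of their $G$-translates are equal or disjoint, and the stabilizer $A^{(i)}$ of $F_i$ acts freely on $F_i$;
\item[(ii)] $F_1$ is symplectic or Lagrangian, and the others are Lagrangian;
\item[(iii)] each $F_i$ has an $A^{(i)}$-invariant parallel copy whose loops are null-homotopic in the complement of all translates of $F_i,\dots,F_r$.
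\end{itemize}
Then $G$ acts with $b_2^+(X/G)=3$ on infinitely many pairwise nondiffeomorphic symplectic homology $K3$ surfaces $X$ with $r_X\geq r$. If no $A^{(i)}$ is $(\Z_4)^2$, these are homotopy $K3$ surfaces.
\end{proposition}

\begin{proof}
The translates span an invariant isotropic subspace, on which $G$ acts trivially. So all translates of $F_i$ are homologous, and $A^{(i)}$ preserves the orientation of $F_i$. Hence $A^{(i)}$ acts by translations in suitable coordinates. By Nikulin's list it is one of the groups in Lemma \ref{lem:block}.

As in \cite[Lemma 1.6]{Go}, there are closed $2$-forms $\eta_i$ which restrict to an invariant area form on the union of the translates of $F_i$, and to zero on the translates of the other tori. By averaging, we make them $G$-invariant. If $F_1$ is symplectic, we give it the symplectic orientation. For signs $\epsilon_i=\pm1$ with $\epsilon_1=1$ and for small $\delta>0$, the invariant form $\omega+\delta\sum\epsilon_i\eta_i$ is symplectic, and it makes $F_i$ symplectic with orientation $\epsilon_i$.

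Apply the symplectic neighborhood theorem in the quotient. It identifies a thin neighborhood of $F_i$ equivariantly with $F\times D^2$, framed by the parallel copy and carrying $\epsilon_i$ times a product form. Replace this neighborhood by the manifold $M$ of Lemma \ref{lem:block}, with its form multiplied by $\epsilon_i$, and do the same at all translates. We obtain a symplectic $G$-manifold $X$ with an equivariant homology equivalence $X\to S$ of degree one. Its canonical class is
$$
\sum_i\epsilon_i\nu_i[F_i],\qquad \nu_i>0.
$$
By the uniqueness of tubular neighborhoods, neither the smooth manifold $X$ nor the classes $\nu_i[F_i]$ depend on the signs. By Taubes \cite{T}, all these canonical classes are basic classes of $X$. Hence $r_X\geq r$.

Inserting $j$ copies of $M$ side by side in each neighborhood multiplies the canonical class by $j$. A smooth manifold has only finitely many basic classes, so we obtain infinitely many diffeomorphism types.

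Suppose finally that no $A^{(i)}$ is $(\Z_4)^2$. Let $X_i$ be the result of the surgeries along the translates of $F_i,\dots,F_r$ only, so that $X_1=X$ and $X_{r+1}=S$. By (iii) and Lemma \ref{lem:block}(3), the fundamental group of each piece inserted along a translate of $F_i$ has trivial image in $\pi_1(X_i)$. By van Kampen's theorem, $\pi_1(X_i)$ is a quotient of $\pi_1(X_{i+1})$. So $X$ is simply connected, and it is homeomorphic to $K3$ by Freedman's theorem.
\end{proof}

We need two more facts from the tables in \cite{Ha, Xiao}. Let $G$ be a group of symplectic automorphisms of a $K3$ surface $S$.

\begin{itemize}
\item[(X2)] If $\mu(G)=6$, then the determinant of $H^2(S;\Z)^G$ is $-d$ times a square, where $d=1,2,3,5,6$ or $7$. In these six cases, the primes dividing $|G|$ lie in $\{2,3\}$, $\{2\}$, $\{2,3,5\}$, $\{2,5\}$, $\{2,3\}$, $\{3,7\}$ respectively.
\item[(X3)] If $\mu(G)>5$ and $G$ contains $(\Z_4)^2$, then $G$ is isomorphic to a subgroup of $\Gamma=4^2A_4$, and $\mu(\Gamma)=6$.
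\end{itemize}

The group $\Gamma$ is the subgroup of index $5$ in $M_{20}=\F_4^2\rtimes SL_2(\F_4)$. Thus $\Gamma=U\rtimes\Z_3$, where $U$ is the group of upper unitriangular $3\times3$ matrices over $\F_4$, and $\Z_3$ acts by conjugation with $\operatorname{diag}(1,\zeta,\zeta^2)$ for a generator $\zeta$ of $\F_4^\ast$.

\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{th:iff}.}
Suppose that $\mu(G)=5$ and $G=G_0$. If $G$ is $N_{72}$ or $M_9$, then $r_X=0$ by Theorem \ref{th:max}. Otherwise $N=1$ by (X1), and $r_X=0$ by Theorem \ref{th:model}.

Suppose that $\mu(G)>5$, and let $G$ act on a $K3$ surface by symplectic automorphisms. We claim that $\Lambda^G$ contains an isotropic class $e\neq0$. If $\mu(G)\geq7$, then $\Lambda^G$ is indefinite of rank at least $5$, and Meyer's theorem applies. If $\mu(G)=6$, it has signature $(3,1)$. It is isotropic over $\Q_p$ for $p\nmid|G|$, being even and unimodular at $p$. For $p$ dividing $|G|$, (X2) shows that its determinant is not a square in $\Q_p$. An anisotropic form of rank $4$ over $\Q_p$ has square determinant, so the claim follows from the Hasse-Minkowski theorem.

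Apply Proposition \ref{prop:model} to this action, with an invariant K\"ahler form and the class $e$. No root is orthogonal to both the period and a K\"ahler class, so $R$ is empty and $\varphi$ is injective. Thus $G$ acts by symplectic automorphisms on a $K3$ surface $S$ and preserves an elliptic fibration.

Give $S$ an invariant K\"ahler form, and let $F_1$ be a general fiber. Its stabilizer is the group $A$ of Lemma \ref{lem:ell}. The complement $S\setminus F_1$ is simply connected. Indeed, its fundamental group is generated by that of a fiber, as there are no multiple fibers, and its first homology vanishes, as $[F_1]$ is primitive. Take a nearby fiber as the parallel copy. Choose a disc in $\PP^1$ which contains the images of all translates of $F_1$, but contains neither a critical value nor the image of the parallel copy. The part of $S$ over the complement of this disc is diffeomorphic to $S\setminus F_1$, so (iii) holds. Proposition \ref{prop:surg} now gives the required manifolds, and they are simply connected if $A\not\cong(\Z_4)^2$.

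It remains to avoid $A\cong(\Z_4)^2$ when $G$ is not exceptional. By (X3) we may assume that $G\subset\Gamma$. Use a fibration which is invariant under $\Gamma$, and let $A_\Gamma$ be its group of translations. We may assume $A_\Gamma\cong(\Z_4)^2$. This normal subgroup lies in $U$, and its squares form the center $Z(U)$. Its image in $U/Z(U)=\F_4^2$ is an $\F_4$-line, because $\Z_3$ acts there by scalars. The line is not a coordinate axis, since the axes have elementary abelian preimages.

Conjugation by diagonal matrices gives automorphisms of $\Gamma$ which permute the other three lines transitively. If every image of $G$ under these automorphisms contains $A_\Gamma$, then $G\supset U$, and $G$ is exceptional. Otherwise we replace $G$ by an image which meets $A_\Gamma$ in a proper subgroup. \hfill$\Box$

\begin{remark}\label{rem:plus}
The surgery along an orbit of fibers does not use the condition $b_2^+(S/G)=3$, provided that the stabilizer of a general fiber acts by translations. Let $C$ be the elliptic curve with an automorphism of order $3$. The group $G=C[2]\times(C[2]\rtimes\Z_3)\cong(\Z_2)^2\times A_4$ acts in this way on the Kummer surface of $C\times C$, fibered by the second projection. So $G$ acts on homotopy $K3$ surfaces with $r_X>0$ and $b_2^+(X/G)=1$. Yet $G\subset A_{4,4}$ is a symplectic $K3$ group with $\mu(G)=5$.
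\end{remark}

\section{Proof of Theorem \ref{th:sharp}}

The last fact that we take from Xiao's table is the following.

\begin{itemize}
\item[(X4)] Let $G$ be a symplectic $K3$ group with $\mu(G)\geq7$ and with no nontrivial normal subgroup of odd order. If $G$ is not a $2$-group, it is $A_4$, $S_4$ or $2^4\Z_3$, so it contains $A_4$. A $2$-group with $\mu\geq8$ is a subgroup of $(\Z_2)^4$ or of $\Z_2\times D_8$. A $2$-group with $\mu=7$ is a subgroup of $Q_8\ast Q_8$ or of $2^4\Z_2$, the latter being the only symplectic $K3$ group of order $32$ which contains $(\Z_2)^4$.
\end{itemize}

\begin{lemma}\label{lem:A4}
If $A_4$ acts on a $K3$ surface $S$ by symplectic automorphisms, then an isotropic sublattice of $H^2(S;\Z)^{A_4}$ has rank at most $1$.
\end{lemma}

\begin{proof}
By the main theorem of \cite{Ha}, the action of $A_4$ on the $K3$ lattice is unique up to isomorphism, so one example suffices. Take the Kummer surface of $C\times C$, with $C$ as in Remark \ref{rem:plus}. Let $A_4$ be generated by the translations in $C[2]\times0$ and by the automorphism $(e^{2\pi i/3},e^{-2\pi i/3})$.

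The invariant part of $H^2(C\times C;\Q)$ is spanned by the two factors and by the transcendental lattice $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Its form is doubled on the Kummer surface. The exceptional curves form orbits of lengths $4$ and $12$, whose sums have squares $-8$ and $-24$. So the invariant form over $\Q$ is the sum of a hyperbolic plane and
$$
x^2+3y^2-2z^2-6w^2.
$$
This last form is anisotropic, by descent modulo $3$.
\end{proof}

Let $G$ act on $X$ as in Theorem \ref{th:sharp}. In Proposition \ref{prop:model} we have $N=1$. So $G$ is a symplectic $K3$ group, and $L_X$ embeds in $H^2(S;\Z)^G$. The upper bound follows from Theorem \ref{th:model}, (X4) and Lemma \ref{lem:A4}.

When the bound is $0$, it is attained by a holomorphic action. When it is $1$, it is attained by Theorem \ref{th:iff}; this includes the exceptional groups. By (X4), it remains to verify the hypotheses of Proposition \ref{prop:surg} with $r=3$ for $(\Z_2)^4$ and $\Z_2\times D_8$, and with $r=2$ for $Q_8\ast Q_8$ and $2^4\Z_2$. None of these groups contains $(\Z_4)^2$, which has $\mu=6$. So the resulting manifolds are homotopy $K3$ surfaces.

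\vspace{2mm}

{\it Case (1).} $G=(\Z_2)^4$. Let $S$ be the Kummer resolution of $(\R^4/\Z^4)/\pm1$, on which $G$ acts by translations of order $2$. Give $S$ an invariant symplectic form which equals
$$
dx_0\wedge dx_1+dx_2\wedge dx_3
$$
outside very small neighborhoods of the exceptional spheres (cf. \cite[Section 4]{CK}). Choose $0<\delta_1<\delta_2<\delta_3<1/4$, and let
$$
F_i=\{x_0=\delta_i,\ x_i=0\},\qquad i=1,2,3.
$$
These tori have independent classes and satisfy (i) and (ii), with stabilizers $(\Z_2)^2$. A parallel copy of $F_i$ is obtained by decreasing $x_0$. It lies in the region $|x_0|<\delta_i$, which misses the translates of $F_i,\dots,F_3$. This region is the resolution of $((-\delta_i,\delta_i)\times T^3)/\pm1$. It is simply connected, because $\Z^3\rtimes\{\pm1\}$ is generated by elements with fixed points. So (iii) holds.

\vspace{2mm}

{\it Case (2).} $G=\Z_2\times D_8$. Let $Y$ be the rational elliptic surface with Mordell-Weil group $A=\Z_4\times\Z_2$ (cf. \cite{MP}), with an $A$-invariant K\"ahler form. The complement of a smooth fiber is simply connected. Its end is $(0,2\delta)\times T^3$, with a constant multiple of the form of Case (1). Here $x_1$ runs along the meridian, $x_0$ tends to $0$ at the fiber, and $A$ translates $(x_2,x_3)$.

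Glue two copies of this complement by
$$
(x_0,x_1,x_2,x_3)\mapsto(2\delta-x_0,-x_1,-x_2,-x_3).
$$
The result $S$ is the fiber sum of two rational elliptic surfaces, so it is the $K3$ manifold. Let $a\in A$ act as $a$ on the first copy and as $a^{-1}$ on the second, and let $\iota$ exchange the copies. This defines a symplectic action of $A\rtimes\langle\iota\rangle\cong G$. The group is generated by the involutions $a\iota$, which have isolated fixed points. So $b_2^+(S/G)=3$ by (F2).

Define $F_i$ in the first copy as in Case (1), now with $2\delta>\delta_1>\delta_2>\delta_3>\delta$. Conditions (i)--(iii) hold, with parallel copies obtained by increasing $x_0$. The $3$-torus separates $S$ into simply connected pieces, so the Mayer-Vietoris map $H_2(S)\to H_1(T^3)$ is onto. Dually, $H_2(T^3)$ injects into $H_2(S)$, and the classes $[F_i]$ are independent.

\vspace{2mm}

{\it Case (3).} $G=Q_8\ast Q_8$ or $2^4\Z_2$. For the first group, consider the surfaces $S_\tau\subset\PP(1,1,1,1,2)$ given by
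$$
z^2=u^4+v^4+x^4+y^4,\qquad uv=\tau xy.
$$
They are smooth when $\tau^4\neq0,1$. The maps $(u,v)\mapsto(iu,-iv)$ and $(u,v,z)\mapsto(v,u,-z)$, together with the same maps in $(x,y)$, generate $D_8\ast D_8\cong Q_8\ast Q_8$. They preserve both equations and have determinant $1$.

For the second group, consider the surfaces $S_\tau\subset\PP^5$ given by
$$
\sum_{j=0}^3x_j^2=0,\qquad u^2+v^2=x_0^2-x_1^2+2x_2^2-2x_3^2,\qquad uv=\tau(x_0^2+x_1^2).
$$
These quadrics are diagonal in the coordinates $x_0,\dots,x_3,u+v,u-v$. For small $\tau\neq0$, all $3\times3$ minors of their coefficient matrix are nonzero, so $S_\tau$ is smooth. The even sign changes of the six coordinates form a group $(\Z_2)^4$. It is normalized by the involution
$$
(x_0,x_1,x_2,x_3,u,v)\mapsto(x_1,x_0,x_3,x_2,iv,-iu),
$$
which has determinant $-1$ and changes the sign of exactly one equation. Together they generate a group of order $32$.

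In both families the group preserves the residue $2$-form. So for small $\tau\neq0$ it acts on the $K3$ surface $S_\tau$ by symplectic automorphisms, and the second group is $2^4\Z_2$ by (X4). The surface $S_0$ is the union of two del Pezzo surfaces $Y_+=\{v=0\}$ and $Y_-=\{u=0\}$, of degree $2$ in the first family and of degree $4$ in the second. They meet transversely along a smooth anticanonical curve $C$. Each $Y_\pm\setminus C$ is simply connected, because a $(-1)$-curve meets $C$ once. The stabilizer $H\subset G$ of $Y_+$ preserves the residue of the $2$-form along $C$, so it acts on $C$ by translations.

Restrict an invariant ambient K\"ahler form to the family. A neighborhood of $C$ in $Y_+$ is $H$-equivariantly symplectomorphic to a standard symplectic disc bundle. Choose linear circles $\gamma_1,\gamma_2\subset C$ which generate $H_1(C)$, and small radii $\delta_1>\delta_2$. Let $F_i$ be the circle bundle of radius $\delta_i$ over $\gamma_i$. These tori are Lagrangian, and their translates are equal or disjoint. A nontrivial element of $H$ either translates $C$ freely or rotates its normal fibers, so the stabilizers act freely. Increasing the radius gives a parallel copy of $F_i$ in the complement of the disc bundle of radius $\delta_i$, which is simply connected.

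For small $\tau$, symplectic parallel transport embeds any given invariant compact subset of $S_0\setminus C$ equivariantly and symplectically in $S_\tau$. We thus obtain tori $F_1,F_2\subset S_\tau$ which satisfy (i)--(iii).

To see that their classes are independent, let $\gamma\subset C$ be a loop which avoids the zeros of the coefficient of $\tau$. Near $\gamma$, the family has the local form $uv=\tau$. So $S_\tau$ contains a radial annulus over $\gamma$, which joins a lift of $\gamma$ in $Y_+\setminus C$ to a lift in $Y_-\setminus C$. We take both ends outside the disc bundles and cap them off there. The resulting $2$-cycle meets $F_i$ with intersection number $\pm\gamma\cdot\gamma_i$. Hence $[F_1]$ and $[F_2]$ are independent, and Proposition \ref{prop:surg} applies with $r=2$. This completes the proof of Theorem \ref{th:sharp}. \hfill$\Box$

\end{document}
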